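\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The stochasticity parameter of quadratic residues]{A short proof of Gabdullin's formula for the stochasticity parameter of quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(R_M)$ be the sum of the squared gaps between consecutive squares modulo $M$. Gabdullin found a two-term asymptotic formula for $S(R_M)$ on a set of moduli of positive density. We give a short proof in which the only character sum estimate is Weil's bound. Small gaps are treated through the probability that an interval contains no square, and large gaps are reduced to small ones by dilation and Parseval's identity. The modulus need not be square-free. The same argument improves the error term in Gabdullin's formula for the moduli $Ap$ with $p$ prime.
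\end{abstract}

\maketitle

\section{Introduction}

A nonempty set $U\subseteq\Z/M\Z$ cuts the circle of length $M$ into $|U|$ gaps. Arnold's \emph{stochasticity parameter} $S(U)$ is the sum of the squares of their lengths. One can test the randomness of $U$ by comparing $S(U)$ with its mean $s(|U|)$ over all sets of the same size. For the reduced residues, the size of this parameter was the subject of a conjecture of Erd\H{o}s, which was studied by Hooley \cite{Hoo} and proved by Montgomery and Vaughan \cite{MV}.

This note concerns the set $R_M=\{a^2:a\in\Z/M\Z\}$. Write $\omega(n)$ for the number of distinct prime factors of $n$, and $P^-(n)$ for the least of them. Kurlberg and Rudnick \cite{KR} and Kurlberg \cite{Kur} showed that the normalized gaps of $R_M$ become exponentially distributed as $\omega(M)\to\infty$. This does not determine $S(R_M)$, which is sensitive to rare large gaps. Garaev, Konyagin and Malykhin \cite{GKM} proved that $S(R_p)\sim3p$ for primes $p$, and Aryan \cite{Ary} gave an upper bound for all square-free moduli. An asymptotic formula on a set of positive density was obtained by Gabdullin \cite{Gab}.

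Fix $C_0\geq43$, and let $\Omega$ consist of the sufficiently large integers $M$ for which
\begin{itemize}
\item[(i)] $0.9\log\log M<\omega(M)<1.1\log\log M$;
\item[(ii)] $M=Am$ with $3\leq A\leq(\log M)^{0.1}$ and $P^-(m)>(\log M)^{C_0}$.
\end{itemize}

\begin{theorem}\label{th1.1}
Uniformly in $M\in\Omega$,
$$
S(R_M)=\frac{2M^2}{|R_M|}-\frac{MA}{|R_A|}+O\big(M(\log M)^{-0.4}\big).
$$
\end{theorem}

This contains \cite[Theorem 1.1]{Gab}, where $M$ is also required to be square-free and $C_0$ is an unspecified large constant. It is deduced there that $S(R_M)<s(|R_M|)$ on a set of positive lower density.

The second asymptotic formula of \cite{Gab} takes only a few more lines. Let $r=|R_A|$, let $s_1,\dots,s_r$ be the gap lengths of $R_A$ in cyclic order, extended with period $r$, and put
$$
c_k=\sum_{i=1}^rs_is_{i+k},\qquad
f_A(y)=\frac{c_0(1+y^r)+2\sum_{k=1}^{r-1}c_ky^k}{1+y+\dots+y^{r-1}}.
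$$

\begin{theorem}\label{th1.2}
If $p$ is prime and $1\leq A\leq p^{0.01}$, then
$$
S(R_{Ap})=2f_A(1/2)\,p+O\big(A^3p^{7/8}(\log p)^3\big).
$$
\end{theorem}

In \cite[Theorem 1.4]{Gab}, $A$ is square-free and the error term is $O(A^4p^{0.95})$.

Gabdullin's proof counts the gaps of each given length and treats three ranges of lengths. For the largest gaps it uses two theorems of Burgess on characters to composite moduli, a pointwise bound and a moment bound. The main term is found by computing the rational function $f_A$, deriving a functional equation for it, and estimating its second derivative.

Our proof of Theorem \ref{th1.1} needs neither Burgess' theorems nor $f_A$. We work with the probability $P(h)$ that an interval of length $h$ contains no square. A single estimate for patterns of nonsquares (Lemma \ref{lem2.2}) evaluates $P(h)$ up to a threshold $H$. Division by a prime $\ell\nmid M$ turns an interval of length $\ell H$ into $\ell$ intervals of length $H$, so the same estimate also controls all $h>H$ (Lemma \ref{lem4.1}). The main term is then a geometric series (Lemma \ref{lem5.1}).

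The ingredients have the following sources. Counting empty intervals is the usual approach to upper bounds for moments of gaps, as in \cite{MV,Ary}. Lemma \ref{lem2.2} combines Davenport's method \cite{Dav} with the Bonferroni inequalities, as is done in \cite[\S2]{Gab}. Dilating a gap is the idea behind Burgess' work \cite{Bur}. The Fourier argument in Lemma \ref{lem4.1} is a variant of those of Shao \cite[Proposition 1.3]{Shao} and of Bourgain, Konyagin and Shparlinski \cite{BKS}. The closest precedent for Section \ref{Sec4} is the paper of Shkredov \cite{Shk}, who bounds the number of large gaps modulo a prime using Weil's bound, dilation by primes and Parseval's identity. We recast this idea as a variance estimate on the circle, which works for every modulus.

Section \ref{Sec2} deals with patterns of nonsquares, Sections \ref{Sec3} and \ref{Sec4} with small and large gaps, and Section \ref{Sec5} with the main terms. All implied constants are absolute, and no result of \cite{Gab} is assumed.

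\section{Configurations of quadratic nonresidues}\label{Sec2}

We use Weil's bound in the following form; see \cite[Theorem 11.23]{IK}.

\begin{lem}\label{lem2.1}
Let $p$ be an odd prime and let $a_1,\dots,a_k$ be distinct modulo $p$, where $k\geq1$. Then
$$
\bigg|\sum_{x\bmod p}\bigg(\frac{(x+a_1)\cdots(x+a_k)}{p}\bigg)\bigg|\leq kp^{1/2}.
$$
\end{lem}

From now on $m>1$ is odd, and
$$
t=\omega(m),\qquad q=P^-(m),\qquad \delta=2^{-t},\qquad \eta=t^{1/4}q^{-1/8}.
$$
Recall that an integer prime to an odd prime $p$ is a square modulo $p^a$ if and only if it is a square modulo $p$.

\begin{lem}\label{lem2.2}
Let $C$ be a set of $s\geq0$ integers which are distinct modulo every prime dividing $m$. For $x$ uniformly distributed in $\Z/m\Z$,
$$
\P\big((x+C)\cap R_m=\varnothing\big)=(1-\delta)^s+O(\eta).
$$
\end{lem}

\begin{proof}
Put $\e=\eta^4=tq^{-1/2}$. We may assume that $\e<1$. Let $\nu\geq1$ be the integer with $1\leq3^\nu\e<3$.

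Take $D\subseteq C$ of size $k\leq\nu$, and let $p^a\,\|\,m$. Outside $k$ classes modulo $p$, the indicator of the event $x+D\subseteq R_{p^a}$ equals $2^{-k}\prod_{c\in D}\big(1+\big(\frac{x+c}{p}\big)\big)$, and both functions always lie in $[0,1]$. Expanding the product and using Lemma \ref{lem2.1}, we find that this event has probability
$$
2^{-k}+O(kp^{-1/2})=2^{-k}\big(1+O(3^kq^{-1/2})\big).
$$
By the Chinese remainder theorem these $t$ events are independent. Since $3^k\e<3$, it follows that
\begin{equation}\label{2.1}
\P(x+D\subseteq R_m)=\delta^k\big(1+O(3^k\e)\big).
\end{equation}

For a finite family of events, let $\sigma_k$ be the sum of the probabilities of its $k$-fold intersections, with $\sigma_0=1$. The Bonferroni inequalities say that the probability that none of the events occurs is within $\sigma_\nu$ of $\sum_{k<\nu}(-1)^k\sigma_k$. Apply this to the events $x+c\in R_m$, $c\in C$, and also to $s$ independent events of probability $\delta$. By (\ref{2.1}) and $1\leq3^\nu\e$, the error in the lemma is
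$$
\ll\e\sum_{k<\nu}\binom sk(3\delta)^k+\binom s\nu\delta^\nu
\leq\e(1+3\delta)^s\leq\eta^4e^{3\delta s}.
$$
This is $O(\eta)$ when $s\leq s_0:=\lceil\delta^{-1}\log(1/\eta)\rceil$. When $s>s_0$, we have $(1-\delta)^s\leq(1-\delta)^{s_0}\leq\eta$, and passing to a subset of $C$ of size $s_0$ shows that the probability is $O(\eta)$ as well.
\end{proof}

\section{Contribution of small gaps}\label{Sec3}

Let $M=Am$ with $(A,m)=1$. For a unit $u$ modulo $M$ and an integer $h\geq1$, put
$$
N_u(h)=\{x\in\Z/M\Z:\ u(x+j)\notin R_M\text{ for }1\leq j\leq h\},
$$
and let $P(h)=|N_1(h)|/M$. The function $P$ is nonincreasing and vanishes for $h\geq M$. A gap $[a,a+s)$ of $R_M$ contains $\max(s-h,0)$ points of $N_1(h)$, and $s^2=s+2\sum_{h\geq1}\max(s-h,0)$. Summing over the gaps gives
\begin{equation}\label{3.1}
\frac{S(R_M)}{M}=1+2\sum_{h\geq1}P(h).
\end{equation}

Let $n_u(x,h)$ be the number of $j\in\{1,\dots,h\}$ for which $u(x+j)$ is a square modulo $A$. Multiples of $A$ are counted, so $n_u(x,h)\geq\lfloor h/A\rfloor$. Writing $\E$ for the average over $x$ modulo $A$, we define
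$$
W_A(y)=1+2\sum_{h\geq1}\E\,y^{n_1(x,h)},\qquad 0<y<1.
$$

\begin{lem}\label{lem3.1}
Let $H=A\lceil2^t\log q\rceil$, and suppose that $H\leq q$. Then $|N_u(H)|\ll\eta M$ for every unit $u$, and
$$
1+2\sum_{1\leq h<H}P(h)=W_A(1-\delta)+O(H\eta).
$$
\end{lem}

\begin{proof}
Let $h\leq H$, take $x$ uniformly in $\Z/M\Z$, and condition on $x$ modulo $A$. Then $ux$ is still uniform modulo $m$. We have $x\in N_u(h)$ exactly when $ux+uj\notin R_m$ for each $j$ counted by $n_u(x,h)$. Since $h\leq q$, the shifts $uj$ are distinct modulo every prime dividing $m$. Thus Lemma \ref{lem2.2} gives
\begin{equation}\label{3.2}
|N_u(h)|/M=\E\,(1-\delta)^{n_u(x,h)}+O(\eta).
\end{equation}
The first claim follows because $(1-\delta)^{H/A}\leq1/q\leq\eta$. For the second, sum (\ref{3.2}) over $h<H$ with $u=1$, and bound the rest of the series by
\[
\sum_{h\geq H}(1-\delta)^{\lfloor h/A\rfloor}=A\delta^{-1}(1-\delta)^{H/A}\leq H\eta.\qedhere
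\]
\end{proof}

\section{Contribution of large gaps}\label{Sec4}

The next lemma passes from one length to all larger ones. It uses no arithmetic property of the set $R_M$.

\begin{lem}\label{lem4.1}
Let $H$ be a positive integer, let $B$ be the union of the sets $N_u(H)$ over all units $u$, and suppose that $\beta:=|B|/M\leq1/2$. Then
$$
\sum_{h\geq H}P(h)\ll\beta H\omega(M)(\log M)^2.
$$
\end{lem}

\begin{proof}
For real $x$, let $g(x)=1$ if $\lfloor x\rfloor\bmod M$ lies in $B$, and $g(x)=0$ otherwise. Put $\widehat g(n)=\frac1M\int_0^Mg(x)e^{-2\pi inx/M}\,dx$. By Parseval's identity, and by integrating over each of the $|B|$ unit intervals,
\begin{equation}\label{4.1}
\sum_{n\in\Z}|\widehat g(n)|^2=\widehat g(0)=\beta,\qquad
|\widehat g(n)|\leq\frac{\beta M}{|n|}\quad(n\neq0).
\end{equation}
For a prime $\ell\nmid M$, consider the $M$-periodic function
$$
g_\ell(x)=\frac1\ell\sum_{a=0}^{\ell-1}g\Big(\frac{x+aM}{\ell}\Big).
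$$
A change of variables gives $\widehat{g_\ell}(n)=\widehat g(\ell n)$.

We claim that $g_\ell(x)=1$ whenever $\lfloor x\rfloor\in N_1(\ell H)$. Indeed, let $z=(x+aM)/\ell$. For $1\leq j\leq H$, the integer $\ell(\lfloor z\rfloor+j)-aM$ lies in $(x,x+\ell H]$, and so is not a square modulo $M$. Hence $\lfloor z\rfloor\in N_\ell(H)\subseteq B$, which proves the claim. Since $1-\beta\geq1/2$, we obtain
$$
\frac{P(\ell H)}4\leq\frac1M\int_0^M(g_\ell(x)-\beta)^2\,dx=\sum_{n\neq0}|\widehat g(\ell n)|^2.
$$
Now sum over $\ell$. Each frequency $n\neq0$ occurs at most $\omega(|n|)\ll\log|n|$ times, so by (\ref{4.1})
\begin{equation}\label{4.2}
\sum_{\ell\nmid M}P(\ell H)\ll\log M\sum_{|n|\leq M^2}|\widehat g(n)|^2+\beta^2M^2\sum_{n>M^2}\frac{\log n}{n^2}\ll\beta\log M.
\end{equation}

Let $\ell_1<\ell_2<\cdots$ be the primes not dividing $M$. Then $\ell_k$ is at most the $(k+\omega(M))$-th prime, and by Chebyshev's estimate the $n$-th prime is $O(n\log2n)$. So there is a positive integer $K\ll\omega(M)\log M$ with $\ell_k\leq kK$ for all $k\leq M$. Split the range of $h$ at the multiples of $KH$. Since $P$ is nonincreasing and vanishes from $M$ on,
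$$
\sum_{h\geq H}P(h)\leq KH\Big(P(H)+\sum_{k=1}^MP(kKH)\Big)\leq KH\Big(\beta+\sum_{k=1}^MP(\ell_kH)\Big),
$$
and (\ref{4.2}) finishes the proof.
\end{proof}

\begin{cor}\label{cor4.2}
Put $\Delta=A\,5^{\omega(M)}(\log M)^3q^{-1/8}$. If $M$ is sufficiently large and $\Delta\leq1$, then
$$
S(R_M)=M\,W_A(1-\delta)+O(M\Delta).
$$
\end{cor}

\begin{proof}
Take $H$ as in Lemma \ref{lem3.1}. That lemma applies, because $H\leq2^{t+1}A\log M\leq\Delta q^{1/8}\leq q$. The set $N_u(H)$ does not change when $u$ is multiplied by the square of a unit, and these squares have index at most $2^{\omega(M)+1}$ in the group of units. Therefore $\beta\ll2^{\omega(M)}\eta$. Moreover,
$$
2^{\omega(M)}\eta\cdot H\omega(M)(\log M)^2\ll A\,4^{\omega(M)}\omega(M)^{5/4}(\log M)^3q^{-1/8}\ll\Delta.
$$
In particular $\beta\ll(\log M)^{-2}$, so Lemma \ref{lem4.1} applies too. The error in Lemma \ref{lem3.1} and the sum in Lemma \ref{lem4.1} are both $O(\Delta)$, and the result follows from (\ref{3.1}).
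\end{proof}

\section{Completion of the proofs of Theorems \ref{th1.1} and \ref{th1.2}}\label{Sec5}

\begin{lem}\label{lem5.1}
Let $\rho=|R_A|/A$. If $A\delta\leq1$, then
$$
W_A(1-\delta)=\frac2{\rho\delta}-\frac1\rho+O(A^2\delta).
$$
\end{lem}

\begin{proof}
Write $1-\delta=e^{-\lambda}$. As $\delta\leq1/2$, we have $\lambda\leq2\delta$ and $1/\lambda=1/\delta-1/2+O(\delta)$. The quantity $\xi=n_1(x,h)-\rho h$ has mean zero. It is unchanged when $h$ increases by $A$, so $|\xi|\leq|R_A|$ and $\lambda|\xi|\leq2$. Hence $e^{-\lambda\xi}=1-\lambda\xi+O(\lambda^2|R_A|^2)$, and
$$
\E\,(1-\delta)^{n_1(x,h)}=e^{-\lambda\rho h}\big(1+O(\lambda^2|R_A|^2)\big).
$$
Summing the geometric series, we get
$$
W_A(1-\delta)=\coth\frac{\lambda\rho}2+O\Big(\frac{\lambda|R_A|^2}{\rho}\Big)=\frac2{\lambda\rho}+O(A^2\delta).
$$
It remains to insert the expansion of $1/\lambda$ and to note that $1/\rho\leq A$.
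\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
Let $M=Am\in\Omega$. By (ii), $m>1$ is odd and $(A,m)=1$. We have $1.1\log5<1.78$, $0.9\log2>0.62$ and $2^{\omega(A)}\ll A^{0.1}$. So (i) and (ii) give
\begin{gather*}
\Delta\leq(\log M)^{0.1+1.78+3-43/8}\leq(\log M)^{-0.4},\\
A^2\delta=A^22^{\omega(A)-\omega(M)}\ll(\log M)^{0.21-0.62}\leq(\log M)^{-0.4}.
\end{gather*}
Thus Corollary \ref{cor4.2} and Lemma \ref{lem5.1} apply, and
\begin{equation}\label{5.1}
\frac{S(R_M)}M=\frac2{\rho\delta}-\frac{A}{|R_A|}+O\big((\log M)^{-0.4}\big).
\end{equation}
For each $p^a\,\|\,m$ we have $|R_{p^a}|/p^a=\frac12(1+O(1/p))$, and so
$$
\frac M{|R_M|}=\frac{1+O(t/q)}{\rho\delta}=\frac1{\rho\delta}+O(\Delta).
$$
Substituting this into (\ref{5.1}) proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
We may assume that $p$ is large. Take $m=p$, so that $\delta=1/2$. Since $5^{\omega(A)}\ll A$, we have $\Delta\ll A^2p^{-1/8}(\log p)^3=o(1)$, and Corollary \ref{cor4.2} gives
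$$
S(R_{Ap})=Ap\,W_A(1/2)+O\big(A^3p^{7/8}(\log p)^3\big).
$$
Divide $\Z$ into consecutive blocks $I_i$ of lengths $s_i$, each beginning at a square modulo $A$. If $x\in I_i$ and $x+h\in I_{i+k}$, then $n_1(x,h)=k$. Therefore
$$
A\,W_A(y)=A+2\sum_{i=1}^r\bigg(\binom{s_i}2+\sum_{k\geq1}s_is_{i+k}y^k\bigg)=c_0+2\sum_{k\geq1}c_ky^k.
$$
As $c_k$ has period $r$, multiplying by $1-y^r$ gives the numerator of $f_A(y)$. Hence $A\,W_A(y)=f_A(y)/(1-y)$, and we take $y=1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ary} F. Aryan, \emph{Distribution of squares modulo a composite number}, Int. Math. Res. Not. IMRN (2015); arXiv:1502.05062.

\bibitem{BKS} J. Bourgain, S. V. Konyagin and I. E. Shparlinski, \emph{Character sums and deterministic polynomial root finding in finite fields}, Math. Comp. \textbf{84} (2015), 2969--2977.

\bibitem{Bur} D. A. Burgess, \emph{A note on the distribution of residues and non-residues}, J. London Math. Soc. \textbf{38} (1963), 253--256.

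\bibitem{Dav} H. Davenport, \emph{On the distribution of quadratic residues (mod $p$)}, J. London Math. Soc. \textbf{6} (1931), 49--54.

\bibitem{Gab} M. R. Gabdullin, \emph{The stochasticity parameter of quadratic residues}, Int. Math. Res. Not. IMRN (2023), no. 21; arXiv:2010.04982.

\bibitem{GKM} M. Z. Garaev, S. V. Konyagin and Yu. V. Malykhin, \emph{Asymptotics for the sum of powers of distances between power residues modulo a prime}, Proc. Steklov Inst. Math. \textbf{276} (2012), 77--89.

\bibitem{Hoo} C. Hooley, \emph{On the difference of consecutive numbers prime to $n$}, Acta Arith. \textbf{8} (1963), 343--347.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Kur} P. Kurlberg, \emph{The distribution of spacings between quadratic residues, II}, Israel J. Math. \textbf{120} (2000), 205--224.

\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The distribution of spacings between quadratic residues}, Duke Math. J. \textbf{100} (1999), 211--242.

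\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. (2) \textbf{123} (1986), 311--333.

\bibitem{Shao} X. Shao, \emph{Character sums over unions of intervals}, Forum Math. \textbf{27} (2015); arXiv:1302.0348.

\bibitem{Shk} I. D. Shkredov, \emph{On the distribution of quadratic residues}, Finite Fields Appl. \textbf{103} (2025), 102577; arXiv:2308.14069.

\end{thebibliography}

\end{document}
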